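\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tsec}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lt}{lt}

\title{Linear imaginaries, leading terms and internal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Hrushovski's theorem that linear structures with
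flags and roots over a pseudo-finite field of characteristic $0$, with a named
generator of the Galois group, eliminate imaginaries. A definable set is
written in a generic basis over a field of power series, and its code there is
recovered from minimal polynomials and leading terms. We also give a short
proof of his correspondence between internal covers and definable groupoids.
\end{abstract}

\maketitle

A pseudo-finite field $F$ eliminates imaginaries once a generator of its Galois
group is named \cite{CH}. Applications to valued fields require the same for a
family of finite-dimensional $F$-spaces with no distinguished bases. Hrushovski
proved this in characteristic $0$, for families with flags and roots
\cite[Theorem 5.10]{H}. His proof passes through most of his paper. Central
extensions of liaison groups are used to split finite internal covers over an
algebraically closed field. Splitting gives uniqueness of $3$-amalgamation,
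which gives elimination of imaginaries after a generic automorphism is added,
and one then descends to the fixed field. Hils and Rideau-Kikuchi
\cite[\S2.5]{HR} obtain a twisted variant and a real closed analogue. I know of
no other proof of the pseudo-finite case.

The main purpose of this note is to prove that theorem (Theorem \ref{main})
without any of these steps. After a choice of basis, a definable set can be
coded in the field, but automorphisms move the basis. They do not move the
\emph{generic} basis, whose coordinates are indeterminates. We place these
indeterminates in a field of power series that has the same Galois group as
$F$, and therefore lies in an elementary extension of $F$. The code of our set
becomes a tuple of algebraic functions. An algebraic function is determined by
its minimal polynomial and finitely many leading terms. Flags code the
polynomial, and roots code the leading terms. The only result on imaginaries
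that we import is the one for $F$ itself, which is the starting point of
\cite{H}.

Several ingredients are borrowed. The coding of lines by means of a flag is
from \cite[Lemma 5.6]{H}, and is reproved below. Passing to a generic basis is
a form of coding by germs on an invariant type, cf.\ \cite{H14}. The use of
compatible roots follows Deligne's tangential base points \cite{D}, and
valuations were applied to definable closure in pseudo-finite fields in
\cite{BH}. Lemma \ref{thom} is a valued version of Thom's lemma, for which no
novelty is claimed; compare \cite[Lemma 3.9]{HK}.

The other theorem of \cite{H}, Theorem 3.2, matches internal covers with
definable groupoids. We prove it in \S\ref{covers}, in the form corrected by
Haykazyan and Moosa \cite{HM}. Here the gain is smaller. Like \cite{HM}, we use
the finiteness of the language to avoid $\star$-definable groupoids, and like
Kamensky \cite[\S2]{K} we regard objects as interpretations of the cover in the
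base. In the converse direction we define the cover by a single relation. No
auxiliary sort of morphisms, types over the base, or Beth definability are then
needed. Sections \ref{covers} and \ref{linear} are independent. The
amalgamation results of \cite[\S4]{H} are neither used nor reproved.

\section{Preliminaries}

``Definable'' allows parameters, and ``$0$-definable'' does not. A tuple $c$ is
a \emph{canonical parameter} of a definable set $Y$ if, for some formula $\phi$,
it is the unique tuple such that $\phi(z,c)$ defines $Y$. Elimination of
imaginaries means that canonical parameters exist in all models. To verify it,
it suffices to work in a sufficiently saturated and strongly homogeneous model,
and to find for each definable set a finite tuple with the same stabilizer in
the automorphism group \cite[\S8.4]{TZ}.

A field $F$ is \emph{pseudo-finite} if it is perfect and PAC, with absolute
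Galois group $\hat{\Zz}$. To \emph{name a generator} is to fix a topological
generator of this group and to name, for each $d$, the imaginary element coding
its restriction to the extension of degree $d$. We quote four standard facts.
The first three refer to the language of rings.

\begin{fact}\label{pf}\
\begin{enumerate}
\item A perfect field with procyclic absolute Galois group is relatively
algebraically closed in some pseudo-finite field \cite{AK}.
\item An isomorphism between relatively algebraically closed subfields of two
pseudo-finite fields is a partial elementary map \cite{Ax,AK}.
\item An element of a pseudo-finite field that is definable over a subfield is
algebraic over that subfield \cite{CDM}.
\item A pseudo-finite field with a named generator eliminates imaginaries
\textup{(\cite{CH}; see also \cite[\S3]{H09})}.
\end{enumerate}
\end{fact}

\section{Covers and groupoids}\label{covers}

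Let $T=T^{eq}$ be a complete theory. By a \emph{cover} we mean an internal
imaginary sort in the sense of \cite{H}. This is a complete theory
$T'\supseteq T$ with one new sort $S$ and a finite list $R$ of new relations,
such that the sorts of $T$ are stably embedded and acquire no new $0$-definable
relations, and $S$ is internal to them. Thus there is a nonempty $0$-definable
family $(f_c)_{c\in C}$ of injections of $S$ into a sort of $T$. We write
models as $N=(M,S,R)$ with $M\models T$. All isomorphisms in this section are
the identity on $M$. Two covers are \emph{equivalent} if, for any models of
them over the same $M$, some bijection between the new sorts matches their
$0$-definable relations.

By a \emph{groupoid} we mean a concrete $0$-definable groupoid with one
isomorphism class. It consists of a nonempty $0$-definable family of sets
$(D_a)_{a\in I}$ and a $0$-definable family of nonempty sets $\Mor(a,b)$ of
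bijections $D_a\to D_b$, closed under composition and inversion. Two groupoids
are \emph{equivalent} if they are the restrictions of a groupoid on the disjoint
union of their sets of objects. A \emph{base} of $D_a$ is a finite tuple with
trivial stabilizer in $\Mor(a,a)$. The groupoid is \emph{finitely faithful} if
bases exist; they can then be taken of one length, for all $a$ and in all
models.

\begin{defn}
A \emph{family of copies} of a cover $T'$ is a nonempty family
$(D_a,R_a)_{a\in I}$, $0$-definable in $T$, such that every model $(M,S,R)$ of
$T'$ is isomorphic to $N_a:=(M,D_a,R_a)$ for every $a\in I(M)$.
\end{defn}

\begin{lem}\label{copies}
Every cover $T'$ has a family of copies. For any such family, the sets
$\Iso(N_a,N_b)$ form a finitely faithful groupoid in $T$, and the isomorphisms
$N\to N_b$ $(b\in I)$ form a $0$-definable family in any $N\models T'$.
\end{lem}

\begin{proof}
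In some model, transport $(S,R)$ along one of the $f_c$. By stable embeddedness
the result is defined by formulas of $T$ with a parameter. Let $(D_a,R_a)$ be
given by the same formulas with parameter $a$, and let $I$ be the set of $a$
such that some $f_c$ is an isomorphism onto $N_a$. As $R$ is finite, $I$ is
$0$-definable in $T'$, hence in $T$. This is a family of copies.

An isomorphism $\theta:N\to N'$ of models of $T'$ satisfies
$f^{N'}_{\theta c}\circ\theta=f^N_c$. So the isomorphisms are exactly those
maps $(f^{N'}_d)^{-1}\circ f^N_c$ that are bijections preserving $R$. This is a
first-order condition on $(c,d)$, which gives both definability statements. The
same identity shows that an automorphism fixing $c$ is trivial, so the
$S$-coordinates of $c$ form a base.
\end{proof}

Since $T$ is complete, $N_a\models T'$ for every $M\models T$ and $a\in I(M)$.
Note also that $\Mor(a,a)$, acting on $D_a$, is a copy of the liaison group
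$\Aut(N/M)$ acting on $S$.

\begin{thm}\label{corr}
Taking the groupoid of a family of copies gives a bijection between covers of
$T$ and finitely faithful groupoids in $T$, each up to equivalence.
\end{thm}

\begin{proof}
\emph{The map is well defined.} The disjoint union of two families of copies is
again one, so their groupoids are equivalent. Passing to an equivalent cover
replaces $R$ by an interdefinable list of relations. Making the same
replacement in each $N_a$ does not change the isomorphisms.

\emph{It is injective.} Let $(N'_a)_{a\in I'}$ and $(N''_b)_{b\in I''}$ be
families of copies of $T'$ and $T''$, whose groupoids extend to one on
$I'\sqcup I''$. Over a given $M$, fix $a\in I'$, $b\in I''$ and
$h\in\Mor(a,b)$. By Lemma \ref{copies}, the composites
\[
h_1\circ\theta,\qquad \theta\in\Iso(N'_a,N'_{a_1}),\quad
h_1\in\Mor(a_1,b_1),\quad a_1\in I',\quad b_1\in I'',
\]
form a $0$-definable family in the structure $N'_a$. Each differs from $h$ by
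an isomorphism $N''_b\to N''_{b_1}$, and so pulls $R''_{b_1}$ back to
$h^{-1}R''_b$. Hence $h^{-1}R''_b$ is $0$-definable in $N'_a$. By symmetry
$hR'_a$ is $0$-definable in $N''_b$. Any models of $T'$ and $T''$ over $M$ are
isomorphic to $N'_a$ and $N''_b$, so the covers are equivalent.

\emph{It is surjective.} Given a groupoid with bases of length $m$, put
\[
R_a=\{(u,b,hu): u\in D_a^{m+1},\ b\in I,\ h\in\Mor(a,b)\},
\qquad N_a=(M,D_a,R_a).
\]
Here $u$ is read in the new sort, and $b,hu$ in $M$. Every morphism $a\to b$ is
an isomorphism $N_a\to N_b$. Conversely, let $\theta:N_a\to N_b$ be an
isomorphism, $s$ a base of $D_a$, and $z\in D_a$. Since $(sz,a,sz)\in R_a$, we
have $(\theta(sz),a,sz)\in R_b$, so some morphism $a\to b$ agrees with $\theta$
on $sz$. This morphism is determined by its value on $s$, so it does not depend
on $z$, and it equals $\theta$. Thus $\Iso(N_a,N_b)=\Mor(a,b)$.

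Let $T'$ be the theory of one $N_a$. The graph of any $h\in\Mor(a,b)$ is
$\{(z,z'):R_a(sz,b,s'z')\}$, where $s'=hs$. So $T'$ asserts that for each
$b\in I$, some choice of $s,s'$ makes this formula define an isomorphism onto
$N_b$. Every model of $T'$ is therefore definably isomorphic to each $N_b$,
which gives internality and stable embeddedness. A formula $\phi(x)$ on the
sorts of $T$ is equivalent to ``$N_b\models\phi(x)$ for some $b\in I$'', which
is a formula of $T$. So $T'$ is a cover, and $(N_b)$ is a family of copies with
the given groupoid.
\end{proof}

\section{Imaginaries of linear structures}\label{linear}

We recall the setting of \cite[\S5]{H}. A \emph{linear structure} $\sA$ has a
field sort $k$, possibly enriched, and sorts that are finite-dimensional
$k$-spaces. These are closed under tensor products and duals, with
$0$-definable pairings. Any further structure is allowed, as long as $k$ is
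stably embedded and acquires no new $0$-definable relations. The structure is
\emph{good} if it has:
\begin{itemize}
\item \emph{flags}: each sort $V$ of dimension $>1$ lies in a $0$-definable
exact sequence of sorts $0\to L\to V\to V'\to0$ with $\dim L=1$;
\item \emph{roots}: for each one-dimensional sort $L$ and each $m\ge2$, there
are a one-dimensional sort $L'$ and a $0$-definable isomorphism
$(L')^{\otimes m}\cong L$.\footnote{In \cite{H} the isomorphism is expressed
through embeddings in a third sort. That a root is one-dimensional is spelled
out later in the same section.}
\end{itemize}

Let $\sA$ be good, of characteristic $0$, sufficiently saturated and strongly
homogeneous, and let $G=\Aut(\sA)$. Note that $G$ may move $k$. An element of a
$G$-set is \emph{coded} if some finite tuple of $\sA$ has the same stabilizer.

A \emph{space} is a finite direct sum of sorts, $k$ included. Spaces are closed
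under tensor products and duals. By induction on dimension, every space $U$ has
a $0$-definable flag $0=U_0\subset U_1\subset\cdots$ whose successive quotients
are $0$-definably identified with one-dimensional sorts.

\tsec{Flags and rational functions}
Fix a space $W$ of dimension $r\ge1$. Let $E$ be the fraction field of the
polynomial ring $\Sym W$, with its natural $G$-action.

\begin{lem}\label{rational}
Every element of $E$ is coded.
\end{lem}

\begin{proof}
First let $\ell$ be a one-dimensional subspace of a space $U$. Take $i$ least
with $\ell\subseteq U_i$. The projection $\ell\to U_i/U_{i-1}$ is bijective,
and its inverse is an element of the space $(U_i/U_{i-1})^\vee\otimes U$ with
the same stabilizer as $\ell$. So $\ell$ is coded.

Now write $f\in E$ as $p/q$, with $p,q$ coprime of degree $\le d$. The pair
$(p,q)$ is unique up to a scalar, so $f$ has the same stabilizer as the line
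$k\cdot(p,q)$. Symmetrization embeds the polynomials of degree $\le d$
equivariantly in $\bigoplus_{j\le d}W^{\otimes j}$, so this is a line in a
space.
\end{proof}

\tsec{Roots and algebraic functions}
Choose real numbers $w_1>\dots>w_r$ linearly independent over $\Qq$, and let
$\Gamma$ be their $\Qq$-span. Let $K$ be the field of series
$\sum_{\gamma\in\Gamma}a_\gamma t^\gamma$ over $k$ with only finitely many
nonzero terms below any real bound. It is a complete valued field with value
group $\Gamma$ and residue field $k$. Write $\fm$ for its maximal ideal, and
$\lt f$ for the term of $f$ of least exponent, with $\lt0=0$. By Hensel's
lemma the group $1+\fm$ is uniquely divisible.

Put $L_{i,1}=W_i/W_{i-1}$, and for $m\ge2$ let $L_{i,m}$ be an $m$-th root of
$L_{i,m-1}$. There are nonzero $\xi_{i,m}\in L_{i,m}$ with
$\xi_{i,m}^{\otimes m}=\xi_{i,m-1}$ for all $m\ge2$. Indeed, finitely many of
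these conditions can be met by starting from the largest $m$, and $\sA$ is
saturated. Lift $\xi_{i,1}$ to $x_i\in W_i$. Then $E=k(x_1,\dots,x_r)$, and we
embed $E$ in $K$ by $x_i\mapsto t^{w_i}$.

\begin{lem}\label{action}
The action of $G$ on $E$ extends to an action on the field $K$ with the
following property. For each $f\in K$ there is an element $\lambda(f)$ of $\sA$
such that, for all $g\in G$,
\[ \lt(gf)=\lt f\iff g\lambda(f)=\lambda(f). \]
\end{lem}

\begin{proof}
For $g\in G$, define a homomorphism $\chi_g:\Gamma\to k^\times$ by
$g\xi_{i,m}=\chi_g(w_i/m!)\,\xi_{i,m}$. This is consistent because the root
isomorphisms are $0$-definable. For each $\gamma\in\Gamma$ fix an expression
$\gamma=\sum_i n_iw_i/m!$ with $n_i\in\Zz$, and put
$\xi_\gamma=\bigotimes_i\xi_{i,m}^{\otimes n_i}$, taking negative powers in the
dual. This is a nonzero vector of $\sA$, and
\begin{equation}\label{xi}
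g(a\xi_\gamma)=g(a)\chi_g(\gamma)\,\xi_\gamma\qquad(a\in k).
\end{equation}

We have $gx_i\in\chi_g(w_i)x_i+W_{i-1}$, and $w_j>w_i$ for $j<i$. Hence
$gx_i=\chi_g(w_i)\,u_i\,x_i$ with $u_i\in1+\fm$. Extend $w_i\mapsto u_i$ to a
homomorphism $u_g:\Gamma\to1+\fm$, and set
\[
\tilde g\Bigl(\sum a_\gamma t^\gamma\Bigr)
=\sum g(a_\gamma)\,\chi_g(\gamma)\,u_g(\gamma)\,t^\gamma .
\]
On finite sums this is a ring homomorphism preserving the valuation, so by
continuity it is one on $K$. It agrees with $g$ on $E$, and
\begin{equation}\label{lt}
\lt f=at^\gamma\quad\Longrightarrow\quad
\lt(\tilde gf)=g(a)\chi_g(\gamma)\,t^\gamma .
\end{equation}
It is the only continuous endomorphism with these two properties, since each
$t^\gamma$ has a positive power in $E$ and $1+\fm$ is torsion-free. By
\eqref{xi}, $\chi_{gh}(\gamma)=g(\chi_h(\gamma))\chi_g(\gamma)$, so uniqueness
gives $\widetilde{gh}=\tilde g\tilde h$. As $\tilde1$ is the identity, we have
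an action. Comparing \eqref{xi} with \eqref{lt}, we can take
$\lambda(f)=a\xi_\gamma$ when $\lt f=at^\gamma\neq0$, and $\lambda(0)=0$.
\end{proof}

\begin{lem}\label{thom}
Let $c,c'\in K$ be roots of a nonzero polynomial $Q\in K[z]$. If
$\lt Q^{(j)}(c)=\lt Q^{(j)}(c')$ for all $j$, then $c=c'$.
\end{lem}

\begin{proof}
Otherwise let $P(z)=t^{-\gamma}Q(c+(c'-c)z)$, with $\gamma$ chosen so that the
least valuation of a coefficient is $0$. Its reduction $\bar P\in k[z]$ is
nonzero. For every $j$, the elements $P^{(j)}(0)$ and $P^{(j)}(1)$ have the same
leading term, hence the same residue. By Taylor's formula,
$\bar P(z+1)=\bar P(z)$. Since $\bar P(0)=0$, every integer is a root of
$\bar P$, which is impossible in characteristic $0$.
\end{proof}

\begin{prop}\label{algebraic}
Every $c\in K$ algebraic over $E$ is coded.
\end{prop}

\begin{proof}
Let $Q$ be the monic minimal polynomial of $c$ over $E$. If $g$ fixes $c$, then
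it fixes $Q$, hence each $Q^{(j)}(c)$, hence each $\lambda(Q^{(j)}(c))$.
Conversely, suppose that $g$ fixes $Q$ and the $\lambda(Q^{(j)}(c))$ for
$j\le\deg Q$. Then $gc$ is a root of $Q$, and $Q^{(j)}(gc)=g(Q^{(j)}(c))$ has
the same leading term as $Q^{(j)}(c)$ for every $j$. So $gc=c$ by Lemma
\ref{thom}. Finally, the coefficients of $Q$ are coded by Lemma \ref{rational}.
\end{proof}

\tsec{Pseudo-finite fields}
Up to this point $k$ has been any field of characteristic $0$.

\begin{thm}\label{main}
Every good linear structure over a pseudo-finite field of characteristic $0$
with a named generator eliminates imaginaries.
\end{thm}

\begin{proof}
Take $\sA$ and $G$ as above. We must code a definable subset $X$ of a space
$V$, say of dimension $n\ge1$. Fix a basis $b_1,\dots,b_n$ of $V$, and let
$Z\subseteq k^n$ be the set of coordinate columns of elements of $X$. By stable
embeddedness, $Z$ is definable in $k$. For $g\in G$ define $B_g\in\GL_n(k)$ by
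$gb_j=\sum_i(B_g)_{ij}b_i$. Then
\begin{equation}\label{coord}
gX=X\iff B_g\,g(Z)=Z.
\end{equation}
Let $W=(V^\vee)^n$, and form $E\subset K$ as above. Let $y_{ij}\in W$ be the
dual basis vector $b_i^\vee$, placed in the $j$-th summand. The $y_{ij}$ form a
basis of $W$, so they are algebraically independent over $k$, and the matrix
$y=(y_{ij})$ lies in $\GL_n(E)$. Since $(gb_i^\vee)$ is the basis dual to
$(gb_i)$,
\begin{equation}\label{generic}
gy=B_g^{-1}y.
\end{equation}

The field $K$ is complete, with residue characteristic $0$ and divisible value
group. So all its finite extensions are unramified, and
$\Gal(K)\cong\Gal(k)\cong\hat{\Zz}$. By Fact \ref{pf}(1), $K$ is relatively
algebraically closed in a pseudo-finite field $k'$. As $k$ is relatively
algebraically closed in $K$, Fact \ref{pf}(2) gives $k\prec k'$. We name in
$k'$ the same imaginaries as in $k$. By Fact \ref{pf}(2) again, each $g\in G$
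acts on $K$ as a partial elementary map of $k'$ in the language of rings. It
fixes the named imaginaries, which lie in $k^{eq}$, so it is elementary in the
full language.

Now consider the $E$-definable set
\[ Y=y^{-1}Z(k')\subseteq (k')^n, \]
which is $X$ written in the generic basis. By Fact \ref{pf}(4) it has a
canonical parameter $c$ in $k'$. This tuple is definable over $E$, and even in
the language of rings, since $k\subseteq E$. By Fact \ref{pf}(3) its
coordinates are algebraic over $E$, so they lie in $K$.

Let $gY$ be the set obtained by applying $g$ to the parameters of $Y$. By
\eqref{generic}, $gY=y^{-1}(B_g\,g(Z))(k')$. Using \eqref{coord}, and then the
fact that $g$ is elementary on $K$, we obtain
\[ gX=X\iff gY=Y\iff gc=c. \]
Each coordinate of $c$ is coded by Proposition \ref{algebraic}. Hence so is
$X$.
\end{proof}

\begin{rem}
Fact \ref{pf}(4) and flags alone do not suffice. Let $\sA$ consist of the
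integer tensor powers of one line $L$, with no further structure, so that
$\Aut(\sA/k)=k^\times$. The stabilizer of a tuple in this group is finite or
the whole group. But an orbit of $(k^\times)^2$ on $L\setminus\{0\}$ is a
definable set whose stabilizer has index $2$.
\end{rem}

\begin{rem}
If $k$ is real closed, or algebraically closed of characteristic $0$, then so
is $K$, and the same proof applies with $k'=K$. Both cases are known under
weaker hypotheses than roots; see \cite[\S2.5]{HR} and \cite[Lemma 5.6]{H}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} A. Adler, C. Kiefe, Pseudofinite fields, procyclic fields and
model-completion, Pacific J. Math. 62 (1976), 305--309.

\bibitem{Ax} J. Ax, The elementary theory of finite fields, Ann. of Math. (2)
88 (1968), 239--271.

\bibitem{BH} \"O. Beyarslan, E. Hrushovski, On algebraic closure in
pseudofinite fields, J. Symbolic Logic 77 (2012), 1057--1066.

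\bibitem{CDM} Z. Chatzidakis, L. van den Dries, A. Macintyre, Definable sets
over finite fields, J. Reine Angew. Math. 427 (1992), 107--135.

\bibitem{CH} Z. Chatzidakis, E. Hrushovski, Model theory of difference fields,
Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem{D} P. Deligne, Le groupe fondamental de la droite projective moins
trois points, in \emph{Galois groups over $\Qq$}, MSRI Publ. 16, Springer,
1989, 79--297.

\bibitem{HM} L. Haykazyan, R. Moosa, Functoriality and uniformity in
Hrushovski's groupoid-cover correspondence, Ann. Pure Appl. Logic 169 (2018),
no.~8; arXiv:1711.03531.

\bibitem{HR} M. Hils, S. Rideau-Kikuchi, Un principe d'Ax--Kochen--Ershov
imaginaire, J. Eur. Math. Soc. 28 (2026), 1009--1080; arXiv:2109.12189.

\bibitem{H} E. Hrushovski, Groupoids, imaginaries and internal covers, Turkish
J. Math. 36 (2012), 173--198; arXiv:math/0603413.

\bibitem{H09} E. Hrushovski, On finite imaginaries, arXiv:0902.0842.

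\bibitem{H14} E. Hrushovski, Imaginaries and definable types in algebraically
closed valued fields, arXiv:1403.7326.

\bibitem{HK} E. Hrushovski, D. Kazhdan, Integration in valued fields, in
\emph{Algebraic geometry and number theory}, Progr. Math. 253, Birkh\"auser,
2006, 261--405.

\bibitem{K} M. Kamensky, Higher internal covers, arXiv:2210.02699.

\bibitem{TZ} K. Tent, M. Ziegler, \emph{A course in model theory}, Lecture
Notes in Logic 40, Cambridge University Press, 2012.

\end{thebibliography}
\end{document}
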